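\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,bm}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bal}{{\bm\alpha}}
\newcommand{\bg}{{\bm\gamma}}
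\newcommand{\bd}{{\bm\delta}}
\newcommand{\bp}{{\bm\psi}}
\newcommand{\Vol}{\operatorname{Vol}}

\title[A Khintchine--Jarn\'ik theorem for every matrix]{Rectangular shrinking targets for $\Z^m$ actions on tori: a Khintchine--Jarn\'ik theorem for every matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Hausdorff $f$-measure of the set of targets that a $\Z^m$ action by translations hits infinitely often, to within a prescribed sequence of shrinking rectangles. The matrix of the action is arbitrary, the sides of the rectangles are arbitrary monotone functions, and the setting is $S$-arithmetic. In particular, the non-singularity hypothesis of Beresnevich, Datta, Ghosh and Ward (2023) is replaced by a necessary and sufficient condition. We also remove the regularity hypothesis from the zero-one law of Kim and Neckrasov (2026) and close the gap between their two tests for Hausdorff measure. The Hausdorff measure criterion appears to be new even for rotations of the circle.
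\end{abstract}

\maketitle

\section{Introduction}

A real $m\times n$ matrix $\bal$ makes $\Z^m$ act on the torus $\R^n/\Z^n$ through the translations by $\ba\bal$. The shrinking target problem for this action asks which points $\bg$ are approached by the orbit at a given rate. Kurzweil \cite{Kur} showed that the badly approximable matrices are exactly those for which the Lebesgue measure of the set of such $\bg$ is always decided by the obvious volume sum. For other matrices the orbit forms clusters, and the arithmetic of $\bal$ enters the answer.

For the rate that appears in Dirichlet's theorem, D.~H.~Kim \cite{Kim07} treated all irrational rotations and Shapira \cite{Sha} all non-singular matrices. Beresnevich, Datta, Ghosh and Ward extended their results to rectangular targets and to the $S$-arithmetic setting. Given positive weights $\bm\tau\in\R^n$ and $\bm\eta\in\R^m$ with equal sums, put $|\bx|_{\bm\tau}=\max_i|x_i|^{1/\tau_i}$ and define $|\cdot|_{\bm\eta}$ likewise. The matrix $\bal$ is \emph{$(\bm\tau,\bm\eta)$-non-singular} if, for some $\varepsilon>0$ and arbitrarily large $H$, the system $|\ba\bal-\bb|_{\bm\tau}<\varepsilon/H$, $|\ba|_{\bm\eta}\le H$ has no non-zero integer solution. Over the reals their theorem reads as follows.

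\begin{theorem}[\cite{BDGW}]\label{thm:BDGW}
If $\bal$ is $(\bm\tau,\bm\eta)$-non-singular, then almost every $\bg\in\R^n$ satisfies
$$
\liminf_{|\ba|_{\bm\eta}\to\infty}\ |\ba|_{\bm\eta}\min_{\bb\in\Z^n}|\ba\bal-\bb-\bg|_{\bm\tau}=0 .
$$
\end{theorem}

One would like to drop the hypothesis on $\bal$, to allow any monotone rate, and to know the Hausdorff measures of the resulting sets. On the circle, Fuchs and Kim \cite{FK} found the Lebesgue measure for every rotation and every monotone rate. Kim, Rams and Wang \cite{KRW} found the Hausdorff dimension, extending \cite{Bug,ST}. The recent survey \cite{HHL} reports that no complete criterion for Hausdorff measure is known in that case. In higher dimensions, sufficient conditions were given in \cite{TKim,HW,MN}. The strongest result known to us is due to T.~Kim and Neckrasov \cite{KN} and is recalled below. In this paper we give a necessary and sufficient condition that meets all three demands.

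\subsection{Balls in real tori: a special case}
Let $|\cdot|$ be the supremum norm and let $\psi:\N\to(0,1]$ be non-increasing with limit $0$. Let $W(\psi)$ be the set of $\bg\in\R^n/\Z^n$ for which the system
$$
|\ba\bal-\bb-\bg|<\psi(H),\qquad |\ba|\le H
$$
has an integer solution for infinitely many $H\in\N$. Up to a countable set, this is the usual set of $\psi$-approximable targets. It lies in the closure $G$ of the orbit of $0$. Put
$$
N(H,r)=\#\{(\ba,\bb)\in\Z^{m+n}:\ |\ba|\le H,\ |\ba\bal-\bb|<r\}.
$$

Kim and Neckrasov assume that $\psi$ is \emph{dyadically regular}, meaning that $\psi(2^{k+1})\le\varrho\,\psi(2^k)$ for some $\varrho<1$ and all large $k$. They prove \cite[Theorem 1.1]{KN} that $W(\psi)$ is then Lebesgue null or conull according as
$$
\sum_k \frac{2^{km}\psi(2^k)^n}{N(2^k,\psi(2^k))}
$$
converges or diverges. They also comment on the weighted setting. For $0<s<n$ and the same $\psi$, they show \cite[Corollary 3.1]{KN} that
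\begin{equation}\label{eq:KN}
\cH^s(W(\psi))=\begin{cases}
0&\text{if }\sum_k 2^{km}\psi(2^k)^s/N(2^k,\psi(2^k))<\infty,\\[.5ex]
\infty&\text{if }\sum_k 2^{km}\psi(2^k)^s/N(2^k,\psi(2^k)^{s/n})=\infty,
\end{cases}
\end{equation}
and they point out that these two conditions are not complementary.

For an arbitrary $\psi$ we replace the powers of $2$ by the sequence
\begin{equation}\label{eq:Hk}
H_1=1,\qquad H_{k+1}=\min\{H\in\N:\ H\ge 2H_k,\ \psi(H)\le\tfrac12\psi(H_k)\},
\end{equation}
which does not depend on $\bal$.

\begin{theorem}\label{thm:real}
Let $\bal$ be any real $m\times n$ matrix, let $\psi:\N\to(0,1]$ be non-increasing with limit $0$, and let $s>0$. Then $\cH^s(W(\psi))$ equals $0$ or $\cH^s(G)$ according as
\begin{equation}\label{eq:realsum}
\sum_{k=1}^\infty\ \inf_{\psi(H_k)\le r\le1}\ \frac{H_{k+1}^m\,r^s}{N(H_{k+1},r)}
\end{equation}
converges or diverges. The Hausdorff dimension of $W(\psi)$ is the infimum of the $s>0$ for which \eqref{eq:realsum} converges.
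\end{theorem}

For $s=n$ the infimum is comparable to the value at $r=\psi(H_k)$. If $\psi$ is dyadically regular, then $H_{k+1}/H_k$ is bounded and we recover the zero-one law of \cite{KN}. Our main theorem, to which we now turn, allows rectangles, finite places and general dimension functions.

\section{The $S$-arithmetic setting and the main theorem}

Let $S$ be a non-empty finite set of places of $\Q$, let $\Q_S=\prod_{\nu\in S}\Q_\nu$, and let $\bal$ be any $m\times n$ matrix over $\Q_S$. For $\bz=(\ba,\bb)\in\Z^{m+n}$ put
$$
L(\bz)=\ba\bal-\bb\in\Q_S^n,\qquad
\bq(\bz)=\begin{cases}\ba&\text{if }\infty\in S,\\ (\ba,\bb)&\text{if }\infty\notin S,\end{cases}
$$
and let $\omega\in\{m,m+n\}$ be the number of coordinates of $\bq(\bz)$. We index the coordinates of $\Q_S^n$ by $\cE=\{1,\dots,n\}\times S$. For $e=(i,\nu)$ we write $|\bx|_e=|x_{i,\nu}|_\nu$, and we measure distances by $\max_e|\bx|_e$.

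Let $\cX$ be the closure of $L(\Z^{m+n})$ in $\Q_S^n$. Put $G=\cX/\Z^n$ if $\infty\in S$, and $G=\cX$ otherwise. Then $G$ is a compact group with an invariant metric, and $\bq(\bz)\mapsto L(\bz)$ defines a homomorphism $\pi:\Z^\omega\to G$ with dense image. Let $\mu$ denote the Haar probability measure of $G$, and also the Haar measure of $\cX$ that agrees with it locally. We shall see in \S\ref{sec:group} that $D=\dim_{\rm H}G$ is an integer, and that a ball of radius $r\le1$ in $G$ has measure comparable to $r^D$.

A \emph{dimension function} is a non-decreasing function $f:(0,\infty)\to(0,\infty)$ such that $f(r)\to0$ as $r\to0$ and $r^{-D}f(r)$ is non-increasing. The content $\cH^f_\infty(Z)$ of $Z\subset G$ is the infimum of $\sum_i f(r_i)$ over all countable covers of $Z$ by open balls of radii $r_i$. Restricting to arbitrarily small radii gives the Hausdorff measure $\cH^f$. For $f(r)=r^s$ we write $\cH^s$. In particular, $\cH^D$ is a positive multiple of $\mu$.

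Consider functions
\begin{equation}\label{eq:data}
\begin{aligned}
&Q_j:\N\to[1,\infty)\ \text{ non-decreasing with limit }\infty&&(1\le j\le\omega),\\
&\psi_e:\N\to(0,1]\ \text{ non-increasing with limit }0&&(e\in\cE).
\end{aligned}
\end{equation}
Let $W(\bQ,\bp)$ be the set of $\bg\in\Q_S^n$ for which the system
$$
|L(\bz)-\bg|_e<\psi_e(t)\quad(e\in\cE),\qquad |q_j(\bz)|\le Q_j(t)\quad(1\le j\le\omega)
$$
has a solution $\bz\in\Z^{m+n}$ for infinitely many $t\in\N$. This set lies in $\cX$, and it is $\Z^n$-periodic if $\infty\in S$. We regard it as a subset of $G$.

The criterion involves only the homogeneous problem. For tuples of positive numbers $\bQ=(Q_j)$ and $\bd=(\delta_e)$ let
\begin{gather*}
Y(\bQ)=\{\bq\in\Z^\omega: |q_j|\le Q_j\ \forall j\},\qquad
X(\bd)=\{\bx\in\cX:|\bx|_e<\delta_e\ \forall e\},\\
v(\bd)=\mu(X(\bd)),\qquad
N(\bQ,\bd)=\#\{\bz\in\Z^{m+n}:\bq(\bz)\in Y(\bQ),\ L(\bz)\in X(\bd)\}.
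\end{gather*}
In the non-degenerate case $D=n\,\#S$, the volume $v(\bd)$ is comparable to $\prod_e\delta_e$ for $\delta_e\le1$; see \eqref{eq:v} for the general case. Write $\bd\vee r=(\max\{\delta_e,r\})_e$ and $\bd\wedge r=(\min\{\delta_e,r\})_e$, and define
$$
\Delta(\bQ,\bd)=\frac{Q_1\cdots Q_\omega\, v(\bd)}{N(\bQ,\bd)},\qquad
\Delta_f(\bQ,\bd)=\inf_{0<r\le1}\frac{f(r)}{r^D}\,\Delta(\bQ,\bd\vee r).
$$
For $f(r)=r^s$ we write $\Delta_s$. By Lemma~\ref{lem:block}(i) below, $\Delta_D$ is comparable to $\Delta$.

\begin{theorem}\label{thm:main}
Let $\bal$ be any $m\times n$ matrix over $\Q_S$, let $\bQ$ and $\bp$ satisfy \eqref{eq:data}, and let $f$ be a dimension function. If
\begin{equation}\label{eq:mainsum}
\sum_{k=1}^\infty\Delta_f\big(\bQ(t_{k+1}-1),\,\bp(t_k)\big)<\infty
\end{equation}
for some sequence of positive integers $t_1<t_2<\cdots$, then $\cH^f(W(\bQ,\bp))=0$. If there is no such sequence, then
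$$
\cH^f(B\cap W(\bQ,\bp))=\cH^f(B)\qquad\text{for every ball }B\subset G.
$$
\end{theorem}

For rectangles given by weights, it is often enough to test one explicit sequence. Let $\bm\tau=(\tau_e)_{e\in\cE}$ and $\bm\eta=(\eta_j)_{j\le\omega}$ be positive. Write $H^{\bm\eta}=(H^{\eta_j})_j$ and $\delta^{\bm\tau}=(\delta^{\tau_e})_e$, and let $W_{\bm\tau,\bm\eta}(\psi)$ be the set $W(\bQ,\bp)$ with $\bQ(H)=H^{\bm\eta}$ and $\bp(H)=\psi(H)^{\bm\tau}$.

\begin{theorem}\label{thm:weights}
Let $\bal$ be arbitrary, let $\psi:\N\to(0,1]$ be non-increasing with limit $0$, and define $H_k$ by \eqref{eq:Hk}. Let $0<s\le D$, and suppose that $s=D$, or $S=\{\infty\}$, or $\infty\notin S$. Then $\cH^s(W_{\bm\tau,\bm\eta}(\psi))$ equals $0$ or $\cH^s(G)$ according as
$$
\sum_{k=1}^\infty\Delta_s\big(H_{k+1}^{\bm\eta},\,\psi(H_k)^{\bm\tau}\big)
$$
converges or diverges.
\end{theorem}

At the Dirichlet rate this gives the exact form of the main theorem of \cite{BDGW}. Put $|\bx|_{\bm\tau}=\max_e|\bx|_e^{1/\tau_e}$. Call a vector or matrix over $\Q_S$ \emph{integral} if its entries at each prime $p\in S$ lie in $\Z_p$.

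\begin{corollary}\label{cor:bad}
Suppose that $\sum_e\tau_e=\sum_j\eta_j$ and that $\bal$ is integral. Let $N_\bal(H)$ be the number of $\bz\in\Z^{m+n}$ with $|L(\bz)|_{\bm\tau}<H^{-1}$ and $|\bq(\bz)|_{\bm\eta}\le H$. Then, for Haar almost every integral $\bg\in\Q_S^n$,
$$
\liminf_{|\bq(\bz)|_{\bm\eta}\to\infty}|\bq(\bz)|_{\bm\eta}\,|L(\bz)-\bg|_{\bm\tau}=
\begin{cases}
0&\text{if }\sum_k N_\bal(2^k)^{-1}=\infty,\\
\infty&\text{if }\sum_k N_\bal(2^k)^{-1}<\infty.
\end{cases}
$$
\end{corollary}

\begin{remark}
If $\bal$ is non-singular, then \eqref{eq:doubling} below shows that $N_\bal(2^k)$ is bounded along a subsequence, so the series diverges. Integrality is the normalisation under which the theorem of \cite{BDGW} is proved. Some such restriction is needed, since only points of $\cX$ can be approximated. The unweighted real case of Corollary~\ref{cor:bad} is \cite[Proposition 2.2]{KN}.
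\end{remark}

\begin{remark}
Nothing is lost by requiring $r^{-D}f(r)$ to be non-increasing. For any non-decreasing $f$ that tends to $0$ at $0$, put $\tilde f(r)=\inf_{0<\kappa\le1}\kappa^{-D}f(\kappa r)$. A ball of radius $r$ in $G$ is covered by $O(\kappa^{-D})$ balls of radius $\kappa r$, so $\cH^f$ and $\cH^{\tilde f}$ are comparable. Moreover, $\tilde f$ is either zero or a dimension function in our sense.
\end{remark}

\begin{remark}
On the circle the summands can be read off from the continued fraction. Let $\alpha$ be irrational, and let $q_l\le H<q_{l+1}$ for consecutive denominators of its convergents. The points $a\alpha$ with $|a|\le H$ form $q_l$ progressions of about $H/q_l$ terms and step about $1/q_{l+1}$, one within $1/q_l$ of each fraction $j/q_l$. Their covering number at a scale $r\le1$ is therefore comparable to $\min\{1/r,\,H,\,q_l+H/(q_{l+1}r)\}$. By Lemma~\ref{lem:block}(i) it is also comparable to $\Delta(H,r)/r$. Hence $\Delta_f(H,\delta)$ is comparable to
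$$
\min\Big\{f(1),\ Hf(\delta),\ q_l\,f\Big(\max\Big\{\delta,\frac{H}{q_lq_{l+1}}\Big\}\Big)\Big\}.
$$
\end{remark}

Section~\ref{sec:sketch} outlines the argument, and Section~\ref{sec:aux} collects the tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and the other results are deduced from it in Section~\ref{sec:weights}.

\section{A sketch of the proof of Theorem~\ref{thm:main}}\label{sec:sketch}

From now on, the constants implied by $\ll$, $\asymp$ and $O(\cdot)$ depend only on $m$, $n$, $S$ and the group $\cX$, unless we say otherwise. Define the open set
$$
E(\bQ,\bd)=\pi(Y(\bQ))+X(\bd)\subset G .
$$
A \emph{block} is a finite interval $J=[t,u]$ of positive integers. Put
$$
E(J)=E(\bQ(u),\bp(t)),\qquad E_t=E([t,t]),\qquad F(J)=F(t,u)=\cH^f_\infty(E(J)).
$$
Then $W(\bQ,\bp)=\limsup E_t$, and both $E(J)$ and $F(J)$ increase with $J$. The summands in \eqref{eq:mainsum} turn out to be comparable to $F(t_k,t_{k+1}-1)$, so the convergence case is a covering argument. The task is to show that no cover of $\bigcup E_t$ is substantially cheaper than the best cover by sets $E(J)$.

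To this end we reparametrise time by the cost of the best such cover. In the new time, every block $J$ has length at most $F(J)$. We then average the natural probability measures on the sets $E_t$ over the new time. The result would fail to be well spread if $F(J)$ were comparable to the length of $J$ for too many blocks on too many scales.

The geometry of numbers rules this out. To each block we attach a rational subspace that grows with the block, and so changes at most $m+n$ times along a nested chain. While the subspace is fixed, $F(t,u)$ behaves like a function of $t$ times a function of $u$, after a division into boundedly many cases. The length of an interval is far from being such a product. This yields a packing estimate of Carleson type, and a maximal inequality turns it into the required lower bound for the content.

The quantity $\Delta$, its use at two different times, and the grouping of pairs of times by a spanned sublattice all occur in the quasi-independence argument of \cite{KN}. What is added here is the optimisation over blocks, the product structure for arbitrary sides and arbitrary $f$, and the use of a maximal function in place of second moments.

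\section{Auxiliary results}\label{sec:aux}

In this section $Q_j\ge1$ and $0<\delta_e\ll1$.

\subsection{The group $G$}\label{sec:group}
Let $C\ge1$. Any translate of a box with sides $C\bQ$, $C\bd$ can be cut into $O_C(1)$ parts, in each of which all differences lie in the centred box with sides $\bQ$, $\bd$. Hence, for every $\by\in\cX$,
\begin{equation}\label{eq:doubling}
\begin{gathered}
v(C\bd)\ll_C v(\bd),\\
\#\{\bz:\bq(\bz)\in Y(C\bQ),\ L(\bz)\in\by+X(C\bd)\}\ll_C N(\bQ,\bd).
\end{gathered}
\end{equation}
In particular, changing the $Q_j$ and $\delta_e$ by bounded factors changes $N$, $\Delta$ and $\Delta_f$ by bounded factors.

\begin{lemma}\label{lem:group}
There are linear subspaces $T_\nu\subset\Q_\nu^n$ such that $\cX$ and $T=\prod_{\nu\in S}T_\nu$ have a common open subgroup. In particular, they coincide in the ball of some radius $\varepsilon_0\in(0,1)$ about $0$.
\end{lemma}

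\begin{proof}
The group $\cX$ is closed in $\R^n\times K$, where $K=\prod_{p\in S}(p^{-c}\Z_p)^n$ for some $c\in\N$, and the real factor is absent if $\infty\notin S$. As $\Z$ is dense in $\prod_{p\in S}\Z_p$, the closed group $K_0=\cX\cap K$ is a module over this ring. So it is a product of $\Z_p$-modules, each open in its span $T_p$. This settles the case $\infty\notin S$.

If $\infty\in S$, the projection $\cX_\infty$ of $\cX$ to $\R^n$ is closed, because $K$ is compact. It therefore has a linear subspace $T_\infty$ as an open subgroup. Now $\cX/K_0$ is the graph of a homomorphism $\cX_\infty\to K/K_0$. This map is continuous, as its graph is closed and its target compact. It vanishes on $T_\infty$, as $K/K_0$ is totally disconnected. Thus $T_\infty\times K_0$ is open in both $\cX$ and $T$.
\end{proof}

Order $\cE$ so that $\delta_e$ is non-decreasing. Let $\cB$ be the set of $e=(i,\nu)$ for which the coordinate $x_{i,\nu}$, restricted to $T_\nu$, is not a linear combination of earlier coordinates at $\nu$. The set $\cB$ depends only on the ordering, and it gives a system of coordinates on $T$. On $T$, the inequalities $|\bx|_e<\delta_e$ for $e\in\cB$ imply $|\bx|_e\ll\delta_e$ for all $e$. Together with \eqref{eq:doubling} this gives
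\begin{equation}\label{eq:v}
v(\bd)\asymp\prod_{e\in\cB}\delta_e .
\end{equation}
Hence $D=\#\cB=\sum_\nu\dim T_\nu$. One ordering serves for $\bd$, $\bd\vee r$ and $\bd\wedge r$. So, for $0<r\le1$,
\begin{equation}\label{eq:modular}
\mu(B(\bg,r))\asymp r^D,\qquad v(\bd\vee r)\,v(\bd\wedge r)\asymp r^D\,v(\bd).
\end{equation}
In particular $\mu$ is doubling, and the usual covering and differentiation theorems hold in $G$; see \cite{Hei}.

\subsection{A single block}
Let $\rho_{\bQ,\bd}$ be the law of $\pi(\bq)+\bx\in G$, where $\bq$ and $\bx$ are independent and uniformly distributed in $Y(\bQ)$ and $X(\bd)$.

\begin{lemma}\label{lem:block}
Write $E=E(\bQ,\bd)$ and $\rho=\rho_{\bQ,\bd}$, and let $0<r\le1$. Then:
\begin{itemize}
\item[(i)] $\mu(E)\asymp\Delta(\bQ,\bd)$;
\item[(ii)] $\sup_{\bg}\mu(E\cap B(\bg,r))\asymp r^D\Delta(\bQ,\bd)/\Delta(\bQ,\bd\vee r)$;
\item[(iii)] $\cH^f_\infty(E)\asymp\Delta_f(\bQ,\bd)$;
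\item[(iv)] $\rho(Z)\ll\cH^f_\infty(Z)/\cH^f_\infty(E)$ for every Borel set $Z\subset G$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the same letter for a point of $G$ and a lift of it to $\cX$. The density of $\rho$ at $\bg$ is
$$
\frac{\#\{\bz:\bq(\bz)\in Y(\bQ),\ \bg-L(\bz)\in X(\bd)\}}{\#Y(\bQ)\,v(\bd)},
$$
which is $\ll1/\Delta(\bQ,\bd)$ by \eqref{eq:doubling}. If $\bg\in E$, the numerator counts at least one $\bz$. Adding to it the vectors counted by $N(\bQ,\bd)$ shows that $\rho_{2\bQ,2\bd}$ has density $\gg1/\Delta(\bQ,\bd)$ on $E$. These two bounds give (i).

By \eqref{eq:doubling}, a ball of radius $r$ in $\cX$ meets $L(\bz)+X(\bd)$ for at most $O(N(\bQ,\bd\vee r))$ vectors $\bz$ with $\bq(\bz)\in Y(\bQ)$. Each intersection has measure $\ll v(\bd\wedge r)$. By \eqref{eq:modular},
\begin{equation}\label{eq:ball}
\rho(B(\bg,r))\ll\frac{N(\bQ,\bd\vee r)\,v(\bd\wedge r)}{Q_1\cdots Q_\omega\,v(\bd)}\asymp\frac{r^D}{\Delta(\bQ,\bd\vee r)} .
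\end{equation}
Next, the balls of radius $r/2$ about a maximal $r$-separated subset of $E$ are disjoint and lie in $E(\bQ,2(\bd\vee r))$. By (i),
\begin{equation}\label{eq:cover}
E\text{ is covered by }O\big(r^{-D}\Delta(\bQ,\bd\vee r)\big)\text{ balls of radius }r.
\end{equation}
The lower bound in (ii) follows from (i) and \eqref{eq:cover}. The upper bound follows from $\mu|_E\ll\Delta(\bQ,\bd)\rho_{2\bQ,2\bd}$ and \eqref{eq:ball}. Here and below, $\ll$ between measures means domination up to a constant factor.

By \eqref{eq:ball}, a ball of radius $r$ has $\rho$-measure $\ll f(r)/\Delta_f(\bQ,\bd)$. This remains true for $r>1$, since $\Delta_f\ll f(1)$ by (i). Hence $\rho(Z)\ll\cH^f_\infty(Z)/\Delta_f(\bQ,\bd)$. Taking $Z=E$ gives the lower bound in (iii), and \eqref{eq:cover} gives the upper bound. Now (iv) follows too.
\end{proof}

\subsection{Counting lattice points}
Let $\Gamma\subset\R^k$ be a lattice, let $K$ be a bounded symmetric convex neighbourhood of $0$, and let $\lambda_1,\dots,\lambda_k$ be the successive minima. It is well known that
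\begin{equation}\label{eq:minima}
\#(\Gamma\cap K)\asymp_k\prod_{i=1}^k\max\{1,\lambda_i^{-1}\};
\end{equation}
see \cite[Theorem 1.5]{Henk} for the upper bound, while the lower bound comes from small integer combinations of vectors realising the minima. By Minkowski's second theorem,
\begin{equation}\label{eq:count}
\#(\Gamma\cap K)\gg_k\frac{\Vol K}{\det\Gamma},\qquad\text{with $\asymp_k$ if $\Gamma\cap K$ spans }\R^k.
\end{equation}

To compute volumes we use the classical device of an extremal basis. Let $(\phi_i)$ be a list of $O(1)$ linear forms on $\Q_\nu^k$ of rank $k$. Let $K_\nu$ be defined by inequalities $|\phi_i|_\nu\le\ell_i$, some of which may be strict, where $\ell_i>0$. A \emph{basis} is a set $\cA$ of $k$ indices whose forms have determinant $\det_\cA\ne0$. Write $\phi_j=\sum_{i\in\cA}c_{ji}\phi_i$, and call $\cA$ \emph{dominant} if
\begin{equation}\label{eq:dominant}
|c_{ji}|_\nu\,\ell_i\le\ell_j\qquad\text{for all }i\in\cA\text{ and all }j.
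\end{equation}
The set $K_\nu$ always lies in $\{|\phi_i|_\nu\le\ell_i,\ i\in\cA\}$. If $\cA$ is dominant, then $K_\nu$ contains $\{|\phi_i|_\nu<\ell_i/k,\ i\in\cA\}$. Hence
\begin{equation}\label{eq:vol}
\Vol K_\nu\ll|{\det}_\cA|_\nu^{-1}\prod_{i\in\cA}\ell_i,\qquad\text{with $\asymp$ if $\cA$ is dominant}.
\end{equation}
By Cramer's rule, a basis that minimises the right hand side is dominant. So a dominant basis always exists. The important feature of \eqref{eq:dominant} is that each inequality compares just two of the bounds.

Let $V(\bQ,\bd)\subset\R^{m+n}$ be the span of the vectors counted by $N(\bQ,\bd)$. A \emph{monomial} is a positive constant times a product of integer powers of $r$, the $Q_j$ and the $\delta_e$.

\begin{lemma}\label{lem:cells}
Let $V\subset\R^{m+n}$ be a rational subspace. The set of triples $(\bQ,\bd,r)$ with $0<r\le1$ is covered by $O(1)$ sets, called cells, with the following properties.
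\begin{itemize}
\item[(i)] Each cell is defined by $O(1)$ inequalities $c\,\xi\le\xi'$, where $c>0$ and each of $\xi,\xi'$ is one of $1$, $r$, $Q_j$, $\delta_e$.
\item[(ii)] For each cell there is a monomial $\mathfrak m$ such that $\Delta(\bQ,\bd\vee r)\asymp\mathfrak m(\bQ,\bd,r)$ at all points of the cell where $V(\bQ,\bd\vee r)=V$.
\end{itemize}
The numbers $c$ and the monomials depend on $V$, but the implied constants do not.
\end{lemma}

\begin{proof}
First fix an ordering of the numbers $r$ and $\delta_e$. Then each $\max\{\delta_e,r\}$ is a specified variable, and $v(\bd\vee r)$ is comparable to a monomial by \eqref{eq:v}. If $V=0$, then $N=1$ and we are done.

Otherwise identify $V\cap\Z^{m+n}$ with $\Z^k$. For each $\nu\in S\cup\{\infty\}$ make the following list of forms on $\Q_\nu^k$:
\begin{itemize}
\item if $\nu\in S$, the $n$ components of $L$ at $\nu$, with strict bounds $\max\{\delta_e,r\}$;
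\item if $\nu=\infty$, the forms $q_j$, with bounds $Q_j$;
\item if $\nu$ is a prime, the $k$ coordinate functions, with bound $1$.
\end{itemize}
Each list has rank $k$ and defines a set $K_\nu$. For a prime $p$, the set $K_p$ is an open subgroup of $\Z_p^k$. By the Chinese remainder theorem, the lattice $\Gamma$ of points of $\Z^k$ lying in every $K_p$ has determinant $\prod_p(\Vol K_p)^{-1}$. If $V(\bQ,\bd\vee r)=V$, then \eqref{eq:count} gives
$$
N(\bQ,\bd\vee r)=\#(\Gamma\cap K_\infty)\asymp\prod_\nu\Vol K_\nu .
$$
A cell is specified by the ordering and by a basis for each $\nu$, which is required to be dominant. Then (i) follows from \eqref{eq:dominant}, and (ii) from \eqref{eq:vol}.
\end{proof}

\subsection{From content to measure}
For a finite Borel measure $\sigma$ on $G$ put
$$
M\sigma(\bg)=\sup_{r>0}\frac{\sigma(B(\bg,r))}{f(r)} .
$$
Only bounded radii matter here, as $G$ is bounded. The $5r$-covering lemma and the inequality $f(5r)\le5^Df(r)$ give the standard estimate
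\begin{equation}\label{eq:weak}
\cH^f_\infty(\{M\sigma>w\})\ll\sigma(G)/w\qquad(w>0).
\end{equation}

The next lemma is a form of the mass transference principle of Beresnevich and Velani \cite{BV}. Its formulation in terms of content is due to He \cite{He}; see also \cite{EB}. We include a proof for completeness.

\begin{lemma}\label{lem:mtp}
Let $U_1,U_2,\dots$ be open subsets of $G$ and let $W=\bigcap_AU_A$. Suppose there is $c>0$ such that $\cH^f_\infty(U_A\cap B)\ge c\,\mu(B)$ for all $A$ and all balls $B$ of radius at most $1$. Then $\cH^f(W\cap B)=\cH^f(B)$ for every ball $B$.
\end{lemma}

\begin{proof}
If $r^{-D}f(r)$ is bounded, then $\cH^f$ is comparable to $\mu$. Since $\cH^f_\infty\le\cH^f$, the complement of $U_A$ has no density points. So it is null, as required.

Now let $r^{-D}f(r)\to\infty$ as $r\to0$, and suppose for a contradiction that $\cH^f(W\cap B)<\infty$. Then $W\cap B$ has a cover by small open balls $B_i=B(\bg_i,r_i)$ with $\sum f(r_i)<\infty$ and $\sum\mu(B_i)<\mu(B)$. After enlarging the radii slightly, we may assume that the $B_i$ have null boundaries. The closed set $Z=G\setminus\bigcup B_i$ satisfies $\mu(B\cap Z)>0$. We claim that, for every open set $O$ and every $A$,
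\begin{equation}\label{eq:claim}
\mu(O\cap Z)>0\quad\Longrightarrow\quad\mu(O\cap U_A\cap Z)>0 .
\end{equation}
Given this, we can choose open balls $O_0=B,O_1,O_2,\dots$ with $\overline{O_A}\subset O_{A-1}\cap U_A$ and $\mu(O_A\cap Z)>0$. The nested compact sets $\overline{O_A}\cap Z$ have a common point. It lies in $W\cap B\cap Z$, which is empty. This is the desired contradiction.

Suppose that \eqref{eq:claim} fails. Let $\sigma$ be the sum of the point masses $f(r_i)$ at $\bg_i$; it is finite and singular. Almost every $\bg\in O\cap Z$ has three properties: $\sigma(B(\bg,R))=o(R^D)$ as $R\to0$; the point $\bg$ lies in only finitely many of the balls $B(\bg_i,2r_i)$; and it lies in no $\overline{B_i}$. Fix such a point. For small $R$, the ball $B(\bg,R)$ lies in $O$, and every $B_i$ that meets it satisfies $2r_i\le\operatorname{dist}(\bg,\bg_i)<r_i+R$. The centres of these $B_i$ therefore lie in $B(\bg,2R)$. Let $\sigma'$ be the restriction of $\sigma$ to that ball.

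Take $\by\in U_A\cap B(\bg,R)$ and a small ball $B(\by,\varepsilon)$ inside this set. Up to a null set, $B(\by,\varepsilon)$ is covered by the $B_i$ that meet it. If one of them has $r_i\ge\varepsilon$, then $\sigma'(B(\by,2r_i))\ge f(r_i)$. If not, summing over them gives
$$
\sigma'(B(\by,2\varepsilon))\ge\sum f(r_i)\ge\varepsilon^{-D}f(\varepsilon)\sum r_i^D\gg f(\varepsilon).
$$
In both cases $M\sigma'(\by)\gg1$. By \eqref{eq:weak}, $\cH^f_\infty(U_A\cap B(\bg,R))\ll\sigma'(G)=o(R^D)$, contrary to the hypothesis.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The main step is the following statement about finite unions. For positive integers $A\le A'$, let $\cC(A,A')$ be the minimum of $\sum_JF(J)$ over all partitions of $[A,A']$ into blocks $J$.

\begin{theorem}\label{thm:finite}
Uniformly in $\bQ$, $\bp$, $f$, $A$ and $A'$, we have
$$
\cH^f_\infty\Big(\bigcup_{t=A}^{A'}E_t\Big)\asymp\cC(A,A').
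$$
\end{theorem}

The upper bound is clear, since $E_t\subset E(J)$ for $t\in J$. The lower bound takes up the next three subsections.

\subsection{The product structure of $F$}
For a block $J=[t,u]$ and $0<r\le1$ put
$$
\Phi(J,r)=r^{-D}f(r)\,\Delta(\bQ(u),\bp(t)\vee r).
$$
By Lemma~\ref{lem:block}(iii), $F(J)\asymp\inf_r\Phi(J,r)$. We first show that a nearly optimal radius can be chosen monotonically.

\begin{lemma}\label{lem:radius}
There are numbers $r(J)\in(0,1]$ such that $F(J)\asymp\Phi(J,r(J))$, and $r(J')\le r(J)$ whenever $J'\subset J$.
\end{lemma}

\begin{proof}
Choose $r^*(J)$ with $\Phi(J,r^*(J))\le2\inf_r\Phi(J,r)$, and let $r(J)=\max_{J'\subset J}r^*(J')$. This is monotone. Fix $J$, put $r=r(J)$ and $r_0=r^*(J)\le r$, and take $J'=[t',u']\subset J=[t,u]$ with $r^*(J')=r$. We have
$$
E(\bQ(u'),\bp(t')\vee r_0)\subset E(\bQ(u),\bp(t)\vee r_0).
$$
Applying Lemma~\ref{lem:block}(ii) at radius $r$ to both sets, we obtain
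$$
\frac{\Phi(J,r_0)}{\Phi(J,r)}\gg\frac{\Phi(J',r_0)}{\Phi(J',r)}\ge\frac12 .
$$
Thus $\Phi(J,r)\ll\Phi(J,r_0)\ll F(J)$.
\end{proof}

For $J=[t,u]$ define $V(J)=V(\bQ(u),\bp(t)\vee r(J))$. Then
\begin{equation}\label{eq:Vmono}
J'\subset J\quad\Longrightarrow\quad V(J')\subset V(J).
\end{equation}

\begin{lemma}\label{lem:corners}
Let $V$ be a rational subspace of $\R^{m+n}$. One can split $\N$ into $O(1)$ intervals, called pieces, and assign one of $O(1)$ colours to each block $J$ that lies in a piece and has $V(J)=V$, so that the following holds. If $[t',u']\subset[t,u]$ are two such blocks of the same colour, then
\begin{equation}\label{eq:corners}
F(t,u')\,F(t',u)\ll F(t,u)\,F(t',u').
\end{equation}
The implied constants do not depend on $V$.
\end{lemma}

\begin{proof}
Take a cell from Lemma~\ref{lem:cells} and substitute $\bQ=\bQ(u)$ and $\bd=\bp(t)$. Regard the constant $1$ as a function of $t$. Apart from inequalities that are identically true or false, the cell imposes conditions of three kinds on $(t,u,r)$:
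\begin{itemize}
\item[(a)] conditions on $t$ alone or on $u$ alone;
\item[(b)] $O(1)$ conditions of the form $g(t)\le h(u)$ or $g(t)\ge h(u)$;
\item[(c)] one condition $\max\{g^-(t),h^-(u)\}\le r\le\min\{g^+(t),h^+(u)\}$.
\end{itemize}
Here $g,g^\pm$ are non-increasing and $h,h^\pm$ are non-decreasing. A missing lower or upper bound in (c) is taken to be $0$ or $1$ respectively.

Consider the pairs $(g,h)$ in (b), together with the four pairs with $g\in\{g^-,g^+\}$ and $h\in\{h^-,h^+\}$. For each pair, the sign of the non-increasing function $g-h$ splits $\N$ into at most three intervals. Let the pieces be the common refinement of these partitions, over all pairs and all cells.

On a piece $P$, the sign of $g(t)-h(u)$ is the same for all $t,u\in P$. Indeed, this difference lies between the values of $g-h$ at $\max\{t,u\}$ and at $\min\{t,u\}$. Hence each condition (b) holds either everywhere or nowhere on $P\times P$. For the same reason, on $P\times P$ condition (c) takes the form $\beta^-\le r\le\beta^+$, where each $\beta^\pm$ is a fixed one of $g^\pm(t)$ and $h^\pm(u)$.

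Suppose that $\beta^-$ and $\beta^+$ depend on different variables, and that (c) can be satisfied somewhere on $P\times P$. By the constancy of signs, every value of $\beta^-$ on $P$ is then at most every value of $\beta^+$ on $P$. Choose a constant $c$ between these two sets of values, and split (c) into the two cases $\beta^-\le r\le c$ and $c<r\le\beta^+$.

In this way $P\times P\times(0,1]$ is covered by $O(1)$ sets, each contained in a cell, and each of one of two types:
\begin{itemize}
\item[(I)] defined by a condition on $(t,r)$ and a condition on $u$;
\item[(II)] defined by a condition on $t$ and a condition on $(u,r)$.
\end{itemize}
Colour the block $J=[t,u]\subset P$ by one of these sets that contains $(t,u,r(J))$.

Let $J'=[t',u']\subset J=[t,u]$ have the same colour, and put $r'=r(J')$ and $r=r(J)$. Let $(r_1,r_2)=(r,r')$ in type (I), and $(r_1,r_2)=(r',r)$ in type (II). Then the four triples
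$$
(t,u,r),\qquad(t',u',r'),\qquad(t,u',r_1),\qquad(t',u,r_2)
$$
lie in one cell. Since $r'\le r$, the spans belonging to the last two triples lie between $V(J')$ and $V(J)$, so they equal $V$. Lemma~\ref{lem:cells}(ii) therefore applies to all four triples with the same monomial. Its product over the first two triples equals its product over the last two, and the same is true of $r^{-D}f(r)$. Hence
$$
F(t,u')F(t',u)\ll\Phi([t,u'],r_1)\,\Phi([t',u],r_2)\asymp\Phi(J,r)\,\Phi(J',r')\asymp F(J)F(J').\qedhere
$$
\end{proof}

\subsection{A change of time and a packing estimate}
Fix $A\le A'$. Put $\cC(t)=\cC(A,t)$ for $A\le t\le A'$, and let $\cC(A-1)=0$ and $\Lambda=\cC(A')>0$. The function $\cC$ is non-decreasing, because $F$ is monotone. It also satisfies $\cC(u)\le\cC(t-1)+F(t,u)$ for $t\le u$. For $x\in[0,\Lambda]$ let
$$
\theta(x)=\min\{t\ge A:\cC(t)\ge x\},
$$
so that $\cC(\theta(x)-1)\le x\le\cC(\theta(x))$. To a real interval $I=[x,y]\subset[0,\Lambda]$ we attach the block $J_I=[\theta(x),\theta(y)]$. Then
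\begin{equation}\label{eq:frostman}
|I|\le\cC(\theta(y))-\cC(\theta(x)-1)\le F(J_I).
\end{equation}
Let $\cD$ be the family of closed intervals obtained from $[0,\Lambda]$ by repeated bisection. The next lemma says that \eqref{eq:frostman} is seldom close to an equality.

\begin{lemma}\label{lem:packing}
We have $\displaystyle\sum_{I\in\cD}|I|\,\big(|I|/F(J_I)\big)^{1/2}\ll\Lambda$.
\end{lemma}

\begin{proof}
Let $\kappa\ge2$, and call $I\in\cD$ \emph{critical} if $F(J_I)\le\kappa|I|$. We show that the lengths of the critical intervals add up to $O(\Lambda\log\kappa)$. In view of \eqref{eq:frostman}, taking $\kappa=2,4,8,\dots$ then bounds the sum in the lemma by $O(\Lambda\sum_{j\ge1}j2^{-j/2})=O(\Lambda)$.

Fix $k\in\{0,\dots,m+n\}$ and consider only the critical intervals with $\dim V(J_I)=k$. The maximal ones have disjoint interiors. So it is enough to show that those contained in a given maximal interval $I_0$ have lengths adding up to $O(|I_0|\log\kappa)$. By \eqref{eq:Vmono}, they all have the same subspace $V=V(J_{I_0})$. We apply Lemma~\ref{lem:corners} to this $V$.

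The preimages of the pieces under $\theta$ split $[0,\Lambda]$ into $O(1)$ intervals. If $J_I$ does not lie in a piece, then $I$ contains an endpoint of one of these intervals. The members of $\cD$ inside $I_0$ that contain a given point have lengths adding up to at most $4|I_0|$. So such $I$ contribute $O(|I_0|)$.

Among the remaining intervals, consider those for which $J_I$ has a given colour. Let $I=[x,y]$ be maximal among them, and let $I'=[x',y']\subset I$ be any of them. By \eqref{eq:frostman} and \eqref{eq:corners},
$$
(y'-x)(y-x')\le F(\theta(x),\theta(y'))\,F(\theta(x'),\theta(y))\ll F(J_I)F(J_{I'})\le\kappa^2|I|\,|I'| .
$$
One of the two factors on the left is at least $|I|/2$, so the other is $O(\kappa^2|I'|)$. Thus $I'$ lies within $O(\kappa^2|I'|)$ of an endpoint of $I$. Grouping the intervals $I'$ by their length $2^{-j}|I|$, we get
$$
\sum_{I'}|I'|\ll|I|\sum_{j\ge0}\min\{1,\kappa^22^{-j}\}\ll|I|\log\kappa .
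$$
It remains to sum over the maximal intervals $I\subset I_0$, which have disjoint interiors, and over the $O(1)$ colours.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}
Write $\rho_t=\rho_{\bQ(t),\bp(t)}$ and $\rho^*_t=\rho_{2\bQ(t),2\bp(t)}$. The following estimate takes the place of quasi-independence.

\begin{lemma}\label{lem:decouple}
Let $t\le u$, and let $\sigma=\sum_ic_i\rho_i$ be a finite sum with $c_i\ge0$. If only indices $i\ge u$ occur, then
$$
\int(M\sigma)^{1/2}\,d\rho_t\ll\big(\sigma(G)/F(t,u)\big)^{1/2}.
$$
If only indices $i\le t$ occur, then the same bound holds for $\int(M\sigma)^{1/2}\,d\rho_u$.
\end{lemma}

\begin{proof}
In the first case, let $\bg$ have law $\rho_t$ and let $\by=\pi(\bq)$ with $\bq$ uniform in $Y(\bQ(u))$. In the second case, let $\bg$ have law $\rho_u$ and let $\by$ be uniform in $X(\bp(t))$. In both cases take $\by$ independent of $\bg$.

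For every index $i$ that occurs, we have $Y(\bQ(u))\subset Y(\bQ(i))$ in the first case and $X(\bp(t))\subset X(\bp(i))$ in the second. So the translate of $\rho_i$ by any value of $\by$ is $\ll\rho_i^*$. With $\sigma^*=\sum_ic_i\rho_i^*$, it follows that
$$
M\sigma(\bg)\ll M\sigma^*(\bg+\by).
$$
In both cases the law of $\bg+\by$ is an average of translates of $\rho_{\bQ(u),\bp(t)}$. By Lemma~\ref{lem:block}(iv) and \eqref{eq:weak}, the event $M\sigma^*(\bg+\by)>w$ has probability
$$
\ll\min\Big\{1,\ \frac{\sigma(G)}{w\,F(t,u)}\Big\}.
$$
Integrating against $w^{-1/2}\,dw$, as in Kolmogorov's inequality, gives the result.
\end{proof}

Now consider the measure
$$
\sigma=\int_0^\Lambda\rho_{\theta(y)}\,dy .
$$
It has mass $\Lambda$ and is carried by $U=\bigcup_{t=A}^{A'}E_t$. Fix $x\in[0,\Lambda]$. For $h=2^{-j}\Lambda$ with $j\ge1$, let $\sigma_h^\pm$ be the part of this integral over $h<\pm(y-x)\le2h$. These measures add up to $\sigma$, and each has mass at most $h$.

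If $\sigma_h^+\ne0$, then $[x,x+h]\subset[0,\Lambda]$, and this interval contains some $I\in\cD$ of length $h/2$. The first case of Lemma~\ref{lem:decouple}, with $t=\theta(x)$ and $u=\theta(x+h)$, gives
$$
\int(M\sigma_h^+)^{1/2}\,d\rho_{\theta(x)}\ll\big(|I|/F(J_I)\big)^{1/2}.
$$
If $\sigma_h^-\neq0$, the second case, with $t=\theta(x-h)$ and $u=\theta(x)$, gives the same bound for $\sigma_h^-$ with some $I\subset[x-h,x]$. Both $M$ and the square root are countably subadditive. Therefore
$$
\int(M\sigma)^{1/2}\,d\rho_{\theta(x)}\ll\sum_{\substack{I\in\cD\\ \operatorname{dist}(x,I)\le|I|}}\big(|I|/F(J_I)\big)^{1/2}.
$$
Integrating over $x$ and using Lemma~\ref{lem:packing}, we find that
$$
\int(M\sigma)^{1/2}\,d\sigma\ll\Lambda .
$$
Hence there is $C\ll1$ such that $Z=\{\bg\in U:M\sigma(\bg)\le C\}$ has $\sigma(Z)\ge\Lambda/2$. A ball of radius $r$ that meets $Z$ has $\sigma$-measure at most $Cf(2r)\ll f(r)$. Consequently $\cH^f_\infty(U)\gg\sigma(Z)\gg\Lambda$, which proves Theorem~\ref{thm:finite}.\qed

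\subsection{Proof of Theorem~\ref{thm:main} using Theorem~\ref{thm:finite}}
By Lemma~\ref{lem:block}(iii), the series \eqref{eq:mainsum} is comparable to $\sum_kF(J_k)$, where $J_k=[t_k,t_{k+1}-1]$. Suppose that it converges for some sequence. Since $W(\bQ,\bp)\subset\bigcup_{k\ge k_0}E(J_k)$ for every $k_0$, the set $W(\bQ,\bp)$ has zero content, and hence zero $\cH^f$-measure.

Suppose now that the series diverges for every sequence. Put $U_A=\bigcup_{t\ge A}E_t$ and $c_0=\cH^f_\infty(G)$, which is positive by \eqref{eq:modular}. We claim that for every $A$ there is $A'$ with $\cC(A,A')\ge c_0$.

Assume that this fails for some $A$. The image of $\pi$ is dense and $G$ is compact, so for each $t$ we have $E([t,u])=G$ once $u$ is large enough. Such a block has $F=c_0$ and cannot occur in an optimal partition of any $[A,A']$. Thus, for each $t$, only finitely many blocks starting at $t$ occur in these partitions. A diagonal argument as $A'\to\infty$ now produces a partition of $[A,\infty)$ into blocks $J_k$ with $\sum_kF(J_k)\le c_0$. This contradicts divergence and proves the claim. By Theorem~\ref{thm:finite},
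\begin{equation}\label{eq:global}
\cH^f_\infty(U_A)\gg c_0\qquad\text{for every }A.
\end{equation}

To localise this bound, let $U'_A$ be defined like $U_A$, with $\max\{1,Q_j/2\}$ in place of $Q_j$. By \eqref{eq:doubling} the divergence hypothesis is unaffected, so \eqref{eq:global} holds for $U'_A$ too. Let $B$ be a ball of radius $r\le1$. By \eqref{eq:modular} and the density of the image of $\pi$, the group $G$ is covered by $O(r^{-D})$ translates $B-\pi(\bq_i)$. Given $A$, choose $A'\ge A$ so large that $Q_j(A')\ge2$ for all $j$ and $\bq_i\in Y(\bQ(A')/2)$ for all $i$. Then $U'_{A'}+\pi(\bq_i)\subset U_A$, and therefore
$$
c_0\ll\sum_i\cH^f_\infty\big(U'_{A'}\cap(B-\pi(\bq_i))\big)\ll r^{-D}\,\cH^f_\infty(U_A\cap B).
$$
Since $W(\bQ,\bp)=\bigcap_AU_A$, Lemma~\ref{lem:mtp} completes the proof.\qed

\section{Proofs of Theorems~\ref{thm:weights} and~\ref{thm:real} and of Corollary~\ref{cor:bad}}\label{sec:weights}

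In this section the implied constants may also depend on $s$ and on the weights. The following lemma shows that little is gained by merging the blocks $[H_k,H_{k+1}-1]$. Recall $\varepsilon_0$ from Lemma~\ref{lem:group}.

\begin{lemma}\label{lem:growth}
Let $s$ and $S$ be as in Theorem~\ref{thm:weights}, and put $c=s+1-\lceil s\rceil\in(0,1]$. If $R\in\N$, all $Q_j\ge1$ and all $R\delta_e\le\varepsilon_0$, then
$$
\Delta_s(R\bQ,R\bd)\gg\min\{1,\,R^c\Delta_s(\bQ,\bd)\}.
$$
\end{lemma}

\begin{proof}
We start with a standard argument on the growth of sumsets. The set $E=E(\bQ,\bd)$ is a symmetric neighbourhood of $0$ that contains the images under $\pi$ of the unit vectors. So it generates $G$. Let $E^{(i)}$ be its $i$-fold sumset, with $E^{(0)}=\{0\}$. If $E^{(R)}\ne G$, we can pick $\bg_0=0$ and $\bg_i\in E^{(i)}\setminus E^{(i-1)}$ for $1\le i<R$. The sets $\bg_i+E$ with $3\mid i$ are disjoint subsets of $E^{(R)}$. Hence in all cases
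$$
\mu(E^{(R)})\ge\min\{1,R\mu(E)/3\}.
$$
Since $E^{(R)}\subset E(R\bQ,R\bd)$, Lemma~\ref{lem:block}(i) settles the case $s=D$.

If $\infty\notin S$, then $X(\bd)$ is a group and $E^{(R)}\subset E(R\bQ,\bd)$. Using this with $\bd\vee r$ in place of $\bd$ gives
$$
\Delta(R\bQ,(R\bd)\vee r)\gg\min\{1,R\,\Delta(\bQ,\bd\vee r)\}.
$$
Multiplying by $r^{s-D}\ge1$ and taking the infimum settles this case.

Finally let $S=\{\infty\}$. Fix $r\in(0,1]$ and put $\bd'=(R\bd)\vee r$ and $\Theta=r^{s-D}\Delta(R\bQ,\bd')$. We must show that $\Theta\gg\min\{1,R^c\Delta_s(\bQ,\bd)\}$. If $r>\varepsilon_0$, then $\Theta\gg1$ by Lemma~\ref{lem:block}(i). So let $r\le\varepsilon_0$, and put $V=V(R\bQ,\bd')$ and $k=\dim V$.

Suppose first that $k<m+s$, so that $k-m-s\le-c$. Applying \eqref{eq:minima} in $V$ gives $N(\bQ,\bd'/R)\gg R^{-k}N(R\bQ,\bd')$. Also $\bd'/R=\bd\vee(r/R)$, and $v(\bd'/R)\asymp R^{-D}v(\bd')$. Hence
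$$
\Delta_s(\bQ,\bd)\le(r/R)^{s-D}\Delta(\bQ,\bd'/R)\ll R^{k-m-s}\,\Theta\le R^{-c}\,\Theta .
$$

Suppose next that $k\ge m+s$. Identify $V\cap\Z^{m+n}$ with $\Z^k$. Consider on $V$ the $m+D$ forms consisting of $a_1,\dots,a_m$ and the components of $L$ indexed by the set $\cB$ of \eqref{eq:v}. The same $\cB$ serves for $\bd\vee r$ and for $\bd'$. Let $\ell_i\le\ell_i'$ be the bounds imposed on these forms by $(\bQ,\bd\vee r)$ and $(R\bQ,\bd')$ respectively. As $L(V)\subset T$, the bounds on the other components of $L$ affect volumes in $V$ only by bounded factors. Choose a basis $\cA$ that is dominant for $(\ell_i)$. By \eqref{eq:v}, \eqref{eq:count} and \eqref{eq:vol},
$$
\Delta(\bQ,\bd\vee r)\ll|{\det}_\cA|\prod_{i\notin\cA}\ell_i,\qquad
\Delta(R\bQ,\bd')\gg|{\det}_\cA|\prod_{i\notin\cA}\ell'_i .
$$
If $\cA$ omits one of the forms $a_j$, then the second product is at least $R$ times the first, and $\Theta\gg R\,\Delta_s(\bQ,\bd)$. If $\cA$ contains them all, then row operations replace each component $(\ba\bal-\bb)_i$ in $\cA$ by $-b_i$. So $\det_\cA$ is a non-zero integer. The $m+D-k$ remaining bounds $\ell_i'$ are all at least $r$, and hence $\Theta\gg r^{s+m-k}\ge1$.
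\end{proof}

\subsection{Proof of Theorem~\ref{thm:weights}}
Put $d_k=\Delta_s(H_{k+1}^{\bm\eta},\psi(H_k)^{\bm\tau})$. If $\sum d_k<\infty$, we apply Theorem~\ref{thm:main} with $t_k=H_k$. It remains to show that if \eqref{eq:mainsum} holds for some sequence, then $\sum d_k<\infty$.

Let $h_k=H_k$ if $H_{k+1}=2H_k$, and $h_k=H_{k+1}-1$ otherwise. In the second case $\psi(h_k)>\psi(H_k)/2$, by \eqref{eq:Hk}. So in both cases $H_k\le h_k<H_{k+1}$, and $F(h_k,h_k)\asymp d_k$ by \eqref{eq:doubling}.

Let $J=[t,u]$ be one of the blocks $[t_i,t_{i+1}-1]$ of a sequence satisfying \eqref{eq:mainsum}, with $i$ large. Suppose that $h_k\in J$ exactly for $k_1\le k\le k_2$. For such $k$ put $j=\min\{k-k_1,k_2-k\}$. By \eqref{eq:Hk},
$$
u\ge2^{j-1}h_k\qquad\text{and}\qquad\psi(t)\ge2^{j-1}\psi(h_k).
$$
Let $\beta$ be the smallest of all the weights, and let $R=\max\{1,\lfloor2^{\beta(j-1)}\rfloor\}$. Then $\bQ(u)\ge R\,\bQ(h_k)$ and $\bp(t)\ge R\,\bp(h_k)$ in every coordinate. Lemma~\ref{lem:growth} gives
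$$
F(J)\gg\min\{1,2^{c\beta j}d_k\}.
$$
Since $F(J)\to0$ as $i\to\infty$, for large $i$ this forces $d_k\ll2^{-c\beta j}F(J)$. Each value of $j$ occurs at most twice, so $\sum_{k=k_1}^{k_2}d_k\ll F(J)$. Summing over $i$ gives $\sum d_k<\infty$.\qed

\subsection{Proof of Theorem~\ref{thm:real}}
Take $S=\{\infty\}$ and all weights equal to $1$. By \eqref{eq:v}, a cube of radius $r\le1$ has $v\asymp r^D$. For $s\le D$, radii below $\psi(H_k)$ do not lower the infimum defining $\Delta_s$. So \eqref{eq:realsum} is comparable to the series in Theorem~\ref{thm:weights}. For $s>D$ we have $\cH^s(G)=0$. The series then converges, because $\Delta\ll1$ makes its $k$th term $O(\psi(H_k)^{s-D})$. The formula for the dimension follows, as $\cH^s(G)>0$ for $s\le D$.\qed

\subsection{Proof of Corollary~\ref{cor:bad}}
Suppose first that $D<n\,\#S$. Then $\cX$ is a closed Haar null subset of $\Q_S^n$, and the lower limit is infinite for every $\bg\notin\cX$. On the other hand, $\Delta\ll1$ and \eqref{eq:v} give $N_\bal(H)\gg H^{\min_e\tau_e}$. So the series converges, as required.

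Now let $D=n\,\#S$. Then $\cX$ is an open subgroup of the group of integral vectors, and it contains $\Z^n$. Hence it is the whole of that group. For $\kappa>0$ let $\psi_\kappa(H)=\min\{1,\kappa/H\}$. For this function $H_{k+1}=2H_k$ for all large $k$. Since the two sets of weights have equal sums, \eqref{eq:doubling} shows that the series of Theorem~\ref{thm:weights} with $s=D$ converges if and only if $\sum_kN_\bal(2^k)^{-1}$ does. Thus the sets $W_{\bm\tau,\bm\eta}(\psi_\kappa)$ are all null in the case of convergence, and all conull in the case of divergence.

Let $\bg$ lie outside the countable set $L(\Z^{m+n})$. If $\bg\in W_{\bm\tau,\bm\eta}(\psi_\kappa)$, then the corresponding solutions have $|\bq(\bz)|_{\bm\eta}\to\infty$, so the lower limit is at most $\kappa$. Conversely, if the lower limit is less than $\kappa$, then taking $H=\lceil|\bq(\bz)|_{\bm\eta}\rceil$ shows that $\bg\in W_{\bm\tau,\bm\eta}(\psi_\kappa)$. Letting $\kappa$ run through the positive rationals completes the proof.\qed

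\end{document}
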